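\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{Proof}{\noindent{\bf Proof\ }}{\hfill$\Box$\medskip}

\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\alg}{{\rm alg}}
\newcommand{\diff}{{\rm diff}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\code}{{\rm code}}
\newcommand{\DCF}{{\rm DCF}_0}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A Simple Construction of\\ Rigid Differentially Closed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using only basic model theory and differentials on curves, we give a short proof of Marker's theorem that there are $2^{\aleph_0}$ countable rigid differentially closed fields of characteristic 0.
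\end{abstract}

\section{Introduction}

A differential field is {\em rigid} if the identity is its only automorphism. Answering a question of Miller, Marker \cite[Theorem 3.5]{rigid} showed that there are $2^{\aleph_0}$ non-isomorphic countable rigid differentially closed fields of characteristic 0, none of which is the differential closure of a proper differential subfield. The purpose of this note is to give a simpler proof. The last clause of the theorem comes from the following well-known fact (compare \cite[Proposition 1.1]{rigid}).

\begin{Proposition}\label{closure}
If a countable differentially closed field $K$ is the differential closure of a proper differential subfield $k$, then $K$ is not rigid.
\end{Proposition}
\begin{Proof}
Take $c\in K\setminus k$ and a formula isolating $\tp(c/k)$. As $k$ is definably closed, this formula has a second solution $d\in K$. Since $K$ is countable and atomic over $k$, it is homogeneous over $k$, so some automorphism sends $c$ to $d$.
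\end{Proof}

Marker attaches to each nonzero element a strongly minimal set of Rosenlicht \cite{rosen}, attaches a Manin kernel to each point of that set, and labels the element by the largest dimension of these kernels. This requires computing dimensions through towers of differential closures. It rests on Rosenlicht's theorem, on results of Buium, and on the Hrushovski--Sokolovi\'c theory of locally modular strongly minimal sets \cite{hs,pillay}. A further coding of graphs, as in \cite{mm}, gives continuum many models.

We keep Marker's idea of labeling elements by means of Manin kernels, but ask only whether a kernel is large or small. The label of $a$ is the set of $m\in\N$ for which the kernel with parameter $a+m$ is large. The labels are chosen before the field is built, and the same choice gives both rigidity and the number of models. There are no Rosenlicht sets, dimension counts or graphs. Moreover, so little about Manin kernels is needed that we can prove it directly, and we use none of the theorems just mentioned.

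The facts about Manin kernels are proved in \S2 and the fields are constructed in \S3. In \S4 we observe that the method also gives a rigid model of cardinality $\aleph_1$, which answers a question from \cite{rigid}.

\section{Preliminaries}

All differential fields have characteristic 0 and one derivation, and lie in a monster model of $\DCF$ with constant field $C$. We write $k\gen x$ for the differential field generated by $x$ over $k$. From model theory we use quantifier elimination and $\omega$-stability, with their standard consequences \cite{mtdf,book}: isolated types are dense, every differential field $k$ is definably closed and has a differential closure $k^\diff$ which is atomic over it, and there are saturated models of cardinalities $\aleph_0$ and $\aleph_1$.

For differential fields $k\subseteq L$, let $\Omega_{L/k}$ be the $L$-vector space of K\"ahler differentials. Elements of $L$ are algebraically independent over $k$ if and only if their differentials are linearly independent. There is an additive operator $D$ on $\Omega_{L/k}$ with $D(f\,dg)=f'\,dg+f\,d(g')$; see \cite{ax,liouville}. Curves are smooth and projective. Along a finite map of curves, pullback and trace preserve regular differentials and commute with $d$; see \cite[Chapter VI]{chevalley}.

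The lemmas below are known in substance, being weak forms of results of Manin \cite{manin} and Hrushovski--Sokolovi\'c \cite{hs}. Our proofs use the method of differential forms of Ax and Rosenlicht.

\subsection*{The Manin equation}

For $a\notin C$, let $E_a$ be the elliptic curve $y^2=x(x-1)(x-a)$ and let $r=a(1-a)/a'$. For $P=(x,y)\in E_a$ with $y\neq0$, put $w=x'/y$ and
\[
\mu(P)=(rw)'+\frac{a(1-a)w}{2(x-a)}+\frac{a'y}{2(x-a)^2}.
\]
This is the Manin map of $E_a$. Note that $y\mu(P)=rx''+G(x,x')$ for a rational function $G$ over $\Q\gen a$, defined whenever $x\ne 0,1,a$. Let
\[
M_a=\{x\neq 0,1,a:\ rx''+G(x,x')=0\}.
\]

Suppose that $a\in k$ and $x$ is transcendental over $k$, and let $\omega=dx/y$, a differential over $k$. For $h\in\Q(a,x,y)$, regarded as an algebraic function of $a$ and $x$, the chain rule gives $D(h\,dx)=d(hx')+a'\frac{\partial h}{\partial a}\,dx$. With $h=1/y$ this reads
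\begin{equation}\label{first}
D\omega=dw+\frac{a'}{2(x-a)}\,\omega .
\end{equation}
Thus $rD\omega=d(rw)+h\,dx$, where now $h=\frac{a(1-a)}{2(x-a)y}$. Direct differentiation gives the classical identity $\frac{\partial h}{\partial a}=\frac1{4y}+\frac{\partial}{\partial x}\frac{y}{2(x-a)^2}$ (see \cite[(1.3)]{painleve}), and therefore
\begin{equation}\label{second}
D(rD\omega)-\frac{a'}4\,\omega=d\mu(P).
\end{equation}
In particular, if $x\in M_a$, then
\begin{equation}\label{pf}
D^2\omega+pD\omega+q\omega=0,\qquad\text{where } p=\frac{r'}r,\quad q=-\frac{a'}{4r}.
\end{equation}

\begin{Lemma}\label{torsion}
Infinitely many elements of $M_a$ are algebraic over $\Q(a)$.
\end{Lemma}
\begin{Proof}
Let $k=\Q\gen a^\alg$ and take $P=(x,y)$ with $x$ differentially transcendental over $k$. The differential attached to $2P$ is $2\omega$, so by (\ref{second}) the element $e=\mu(2P)-2\mu(P)$ satisfies $de=0$. Hence $e\in k$. The coordinates of $2P$ lie in $k(x)$ and $yk(x)$, so also $e\in yk\gen x$. As $y\notin k\gen x$, we get $e=0$.

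The identity $\mu(2P)=2\mu(P)$ specializes to every $P$ with $4P\neq0$. If $P\ne 0$ has odd order, then $2^jP=P$ for some $j\geq1$, so $\mu(P)=2^j\mu(P)$ and $\mu(P)=0$. There are infinitely many such points, all algebraic over $\Q(a)$.
\end{Proof}

\begin{Lemma}\label{order}
If $a\in k$ and $x\in M_a$ is transcendental over $k$, then $x$ and $x'$ are algebraically independent over $k$.
\end{Lemma}
\begin{Proof}
Suppose not. We may assume $k=k^\alg$. Then the differential field $L=k(x,y,x')$ is the function field of a curve covering $E_a$, on which $\omega$ is regular. We claim that $D\omega$ is regular too.

Let $s$ be a local parameter at a point, so that $L\subseteq k((s))$, and let $g^\delta$ be the result of differentiating the coefficients of a series $g$. For $g\in L$ we have $g'=g^\delta+s'\frac{dg}{ds}$, since the two sides are derivations that agree on $k(s)$. Hence
\[
D(g\,ds)=g^\delta\,ds+d(s'g).
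\]
If $D\omega$ has a pole at this point, the formula applied to $\omega$ shows that $s'$ has a pole. Applied to $D\omega$, it then shows that $D^2\omega$ has a pole of higher order than $D\omega$. This contradicts (\ref{pf}) and proves the claim.

Now take the trace of (\ref{first}) from $L$ to $k(x,y)$. If $n$ is the degree of this extension and $W$ is the trace of $w$, we find that $dW+\frac{na'}{2(x-a)}\omega$ is regular on $E_a$. The second summand has just one pole, of order two, at $(a,0)$. So $W$ has just one pole, of order one, which is impossible on a curve of genus one.
\end{Proof}

\begin{Lemma}\label{omit}
If $a\in k$ and $x\in M_a$ is transcendental over $k$, then $\tp(x/k)$ is not isolated.
\end{Lemma}
\begin{Proof}
By Lemma \ref{order}, $k\gen x$ is the rational function field $k(x,x')$, with derivation determined by $rx''+G(x,x')=0$. So all elements of $M_a\setminus k^\alg$ have the same type over $k$. If this type were isolated, then $M_a\cap k^\alg$ would be definable over $k$, hence finite by compactness. This contradicts Lemma \ref{torsion}.
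\end{Proof}

\subsection*{Comparing two parameters}

With $p$ and $q$ as in (\ref{pf}), let $\chi(a)=4q-p^2-2p'$. Substituting $p=\frac{a'}a+\frac{a'}{a-1}-\frac{a''}{a'}$ and $q=\frac{(a')^2}{4a(a-1)}$ gives
\begin{equation}\label{chi}
\chi(a)=2\Big(\frac{a''}{a'}\Big)'-\Big(\frac{a''}{a'}\Big)^2+(a')^2\,\frac{a^2-a+1}{a^2(a-1)^2}.
\end{equation}
This is the Schwarzian expression associated with the modular function $\lambda$; compare \cite{fs} for the $j$-function.

\begin{Lemma}\label{orth}
Let $a,b\in k\setminus C$, and let $x\in M_a$ and $z\in M_b$ be transcendental over $k$. If $z$ is algebraic over $k\gen x$, then $\chi(a)=\chi(b)$.
\end{Lemma}
\begin{Proof}
By Lemma \ref{omit}, $x,z\notin k^\diff$, so we may assume that $k$ is differentially closed. Let $L=k\gen x^\alg$, choose points $(x,y)\in E_a$ and $(z,v)\in E_b$, and put $\omega=dx/y$ and $\theta=dz/v$. By Lemma \ref{order} and (\ref{first}), $\omega,D\omega$ is a basis of $\Omega_{L/k}$. Every constant $c\in L$ lies in $k$, for otherwise $k(c)\gen x$ would have transcendence degree one over $k(c)$, contrary to Lemma \ref{order}.

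Choose solutions $u_1,u_2\in k$ of $(ru')'=a'u/4$ with nonzero Wronskian. The forms $\xi_i=r(u_iD\omega-u_i'\omega)$ span $k\omega+kD\omega$ over $k$, and $D\xi_i=0$ by (\ref{second}). Any form killed by $D$ is $c_1\xi_1+c_2\xi_2$ with $c_1'=c_2'=0$, and so lies in $k\omega+kD\omega$. The same construction for $z$ expresses $\theta$ as a $k$-linear combination of forms killed by $D$. Hence
\[
\theta=\alpha\omega+\beta D\omega\qquad\text{with }\alpha,\beta\in k.
\]

Let $F=k(x)^\alg$. In $\Omega_{L/F}$ we have $dx=0$, so by (\ref{first}) this relation becomes $dz/v=\beta\,dw$. On the curve over $F$ with function field $F(w,z,v)$, the left side is regular, being either zero or a pullback from $E_b$. But $w\notin F$, so $dw$ has a pole. Thus $\beta=0$ and $\theta=\alpha\omega$ with $\alpha\ne0$.

Finally, substitute $\theta=\alpha\omega$ in the equation $D^2\theta+\tilde pD\theta+\tilde q\theta=0$ given by (\ref{pf}) for $b$. Comparing with (\ref{pf}) for $a$, and writing $l=\alpha'/\alpha$, we get $p=\tilde p+2l$ and $q=\tilde q+\tilde pl+l'+l^2$. It follows that $4q-p^2-2p'=4\tilde q-\tilde p^2-2\tilde p'$.
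\end{Proof}

\section{Constructing the rigid fields}

Let $K$ be differentially closed. Call $a\in K\setminus C$ {\em large in $K$} if $M_a\cap K$ is not contained in the algebraic closure of any finitely generated differential subfield of $K$. For $a\in K\setminus C$, let
\[
\code_K(a)=\{m\in\N:\ a+m\text{ is large in }K\}.
\]
Isomorphisms preserve codes. Fix a countable saturated $U\models\DCF$ and a nonconstant $t\in U$.

\subsection*{Prescribing the large elements}

Coding by whether a dimension is finite or infinite is a familiar device for $\omega$-stable theories (see \cite{ls}). Here it takes the following form.

\begin{Proposition}\label{build}
For every $S\subseteq U$ there is a differentially closed $K\subseteq U$ containing $t$ such that a nonconstant $a\in K$ is large in $K$ if and only if $\chi(a)\in S$.
\end{Proposition}
\begin{Proof}
Make a list of length $\omega$ in which each of the following occurs infinitely often:

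i) every consistent formula $\phi(v)$ with parameters in $U$;

ii) every $b\in U\setminus C$ with $\chi(b)\in S$.

\noindent Let $k_0=\Q\gen t$. If the $n$th item is not defined over $k_n$, let $k_{n+1}=k_n$. Otherwise let $k_{n+1}=k_n\gen c$, where $c\in U$ is chosen as follows. In case i), $c$ satisfies $\phi$ and has isolated type over $k_n$. In case ii), $c\in M_b$ is transcendental over $k_n$; this is possible because $M_b$ is infinite and $U$ is saturated.

Let $K=\bigcup k_n$. By i) and the Tarski--Vaught test, $K$ is differentially closed. By ii), every nonconstant $b\in K$ with $\chi(b)\in S$ is large in $K$.

Now suppose $a\in k_n\setminus C$ and $\chi(a)\notin S$. We show that $M_a\cap K\subseteq k_n^\alg$, so that $a$ is not large. Otherwise, for some $j\geq n$, there is $x\in M_a$ which is transcendental over $k_j$ and algebraic over $k_{j+1}=k_j\gen c$. In case i), $\tp(c/k_j)$ is isolated, hence so is $\tp(x/k_j)$, contradicting Lemma \ref{omit}. In case ii), Lemma \ref{orth} gives $\chi(a)=\chi(b)\in S$, again a contradiction.
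\end{Proof}

\subsection*{Choosing the codes}

\begin{Theorem}[Marker]\label{main}
Up to isomorphism there are $2^{\aleph_0}$ countable rigid differentially closed fields. None of them is the differential closure of a proper differential subfield.
\end{Theorem}
\begin{Proof}
For $a\notin C$, formula (\ref{chi}) shows that $\chi(a+m)=R_a(m)$ for all $m\in\N$, where $R_a$ is a rational function whose poles are $-a$ and $1-a$. So $R_a$ takes each value only finitely often, and if $a\neq b$, then $R_a$ and $R_b$ agree at only finitely many points.

Let $(a_i,b_i)$, $i\in\N$, list the ordered pairs of distinct nonconstant elements of $U$. By the previous paragraph we can choose $m_0,m_1,\ldots$ recursively so that the elements $\chi(a_i+m_i)$ and $\chi(b_i+m_i)$, for $i\in\N$, are all distinct. For $I\subseteq\N$, let $K_I$ be given by Proposition \ref{build} for
\[
S=\{\chi(a_i+m_i):i\in I\}\cup\{\chi(b_i+m_i):i\notin I\}.
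\]

If $a_i,b_i\in K_I$, then $m_i$ lies in the code of exactly one of them. Thus distinct nonconstant elements of $K_I$ have distinct codes, and every automorphism fixes them all. It also fixes each constant $c=(t+c)-t$. So $K_I$ is rigid.

There are infinitely many $i$ with $a_i=t$, and for these $m_i\in\code_{K_I}(t)$ if and only if $i\in I$. Hence $2^{\aleph_0}$ codes occur in the fields $K_I$. Only countably many occur in any one of them, so the $K_I$ fall into $2^{\aleph_0}$ isomorphism classes. The last assertion follows from Proposition \ref{closure}.
\end{Proof}

\section{Remarks and Questions}

Marker also constructs rigid models in every cardinality $\kappa=\aleph_\kappa$, and asks whether there is one of cardinality $\aleph_1$ \cite[Question 2]{rigid}. Our argument needs little change to give one.

\begin{Proposition}
Some differentially closed field of cardinality $\aleph_1$ is rigid.
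\end{Proposition}
\begin{Proof}
Let $U$ be saturated of cardinality $\aleph_1$, and now call $a$ large in $K$ if $M_a\cap K$ is uncountable. Proposition \ref{build} holds with the same proof, using a list of length $\omega_1$ in which each item occurs cofinally often, and taking unions at limit stages. So it suffices to find $S\subseteq U$ such that the sets $\{m:\chi(a+m)\in S\}$, for $a\in U\setminus C$, are distinct. The resulting $K$ is then rigid as before, and it is uncountable because $t$ and $t+1$ cannot both have empty code.

Write $U$ as the union of a continuous chain $(U_\alpha:\alpha<\omega_1)$ of countable algebraically closed differential subfields, with $U_0=\Q^\alg$. If $a\notin U_\alpha\cup C$, then $R_a(m)\in U_\alpha$ for only finitely many $m\in\N$, since otherwise $R_a$, and hence its pole $-a$, would be defined over $U_\alpha$.

Let $S\cap U_0=\emptyset$, and suppose that membership in $S$ has been decided exactly for the elements of $U_\alpha$. Treat in turn, in at most $\omega$ steps, the pairs of distinct nonconstant $a,b\in U_{\alpha+1}$ with $a\notin U_\alpha$. At each step only finitely many elements outside $U_\alpha$ have been decided. So we can choose $m$ with $\chi(a+m)$ undecided and different from $\chi(b+m)$, and decide that exactly one of these two lies in $S$. Afterwards, leave the undecided elements of $U_{\alpha+1}$ out of $S$. Every two distinct nonconstant elements of $U$ are treated at some stage, so $S$ is as required.
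\end{Proof}

Since our codes are subsets of $\N$, they can distinguish at most $2^{\aleph_0}$ elements.

\medskip\noindent{\bf Question} Does $\DCF$ have a rigid model in every infinite cardinality?

\end{document}
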